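\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sa}{\mathsf a}
\newcommand{\bb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
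\numberwithin{equation}{section}

\begin{document}
\title{Degeneration of K\"ahler structures\\ and half-form quantization of Hamiltonian $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a compact K\"ahler manifold with a holomorphic Hamiltonian action of a compact connected Lie group, and its half-form corrected quantization along the Mabuchi ray generated by an invariant function of the moment map with positive definite Hessian. We show that the $L^2$-normalized holomorphic sections converge to distributional sections supported over shifted coadjoint orbits. For toric manifolds this is a theorem of Kirwin, Mour\~ao and Nunes.

We also show that the limit states fill out the whole sum of the half-form quantizations of the corresponding symplectic reductions, and that the inner products converge, up to one explicit constant, to those of the reductions. Thus quantization commutes unitarily with reduction at infinite geodesic time. The levels may be singular, the action need not be free anywhere, and no semiclassical limit is taken.
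\end{abstract}

\tableofcontents

\section{Introduction}

One way to compare a K\"ahler quantization with a quantization in a singular real polarization is to degenerate the complex structure and follow the holomorphic sections. For toric manifolds this was done in \cite{BFMN}, using symplectic potentials $g+s\psi$ with $\psi$ strictly convex. Kirwin, Mour\~ao and Nunes \cite{KMN} included the half-form correction. Their main result, \cite[Theorem 4.15]{KMN}, says that the $L^2$-normalized monomial sections converge to $2^{n/2}\pi^{n/4}\delta^m\otimes\sqrt{|dX|}$, where $m$ runs over the integral points in the interior of the moment polytope. They also show that these limits span the quantization in the real polarization.

The toric theory has since been developed in \cite{KMN2,GMN,W,WY}. Mour\~ao, Nunes, Pereira and Wang \cite{MNPW} treated subtori, with half-forms, and found that quantization commutes unitarily with reduction at $s=\infty$. They conjectured that the same holds for K\"ahler manifolds with a Hamiltonian torus action. For such manifolds, Leung and Wang \cite{LW1,LW2} had constructed the rays and proved convergence of states at regular values of the moment map, without half-forms. For nonabelian groups, convergence was proved for cotangent bundles of compact groups and of compact symmetric spaces \cite{BHKMN,BFHMN}. In \cite[Section 7]{BHKMN} a program for general Hamiltonian $G$-manifolds is proposed. It includes the conjecture that a strictly convex invariant function of the moment map drives an invariant K\"ahler polarization to a mixed ``Fourier'' polarization; see also \cite[Section 1]{MNPW}.

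In this paper we treat every compact K\"ahler manifold $X$ with a holomorphic Hamiltonian action of a compact connected group $G$ that lifts to the half-form corrected bundle. Let $\Delta$ be the moment polytope, $k$ its dimension, and $\rho$ half the sum of the positive roots that do not vanish identically on $\Delta$. The polarizations along the ray converge to a mixed polarization (Proposition \ref{pol}), whose quantization is
\[
\cH_\infty=\bigoplus_\lambda\cH(\cO_{\lambda+\rho})\otimes\cH(X_{\lambda+\rho}).
\]
Here $\cO_\beta$ is a coadjoint orbit, $X_\beta$ is the regular part of the reduction at $\beta$, and $\cH(\cdot)$ denotes square-integrable half-form corrected holomorphic sections. We construct isomorphisms $U_s:\cH_0\to\cH_s$ between the K\"ahler quantizations, and a map $U_\infty:\cH_0\to\cH_\infty$, such that
\[
\|U_s\sigma\|_s^2\longrightarrow\pi^{k/2}\|U_\infty\sigma\|^2,\qquad
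\frac{U_s\sigma}{\|U_s\sigma\|_s}\longrightarrow2^{k/2}\pi^{k/4}\,\frac{\delta^\sigma}{\|U_\infty\sigma\|},
\]
where $\delta^\sigma$ is the distributional section defined by $U_\infty\sigma$ (Theorem \ref{main}). We then prove that $U_\infty$ is an isomorphism (Theorem \ref{unitary}). This gives, for compact $X$, the two conjectures just mentioned, and it gives the unitarity statement for nonabelian groups as well. The hypothesis on the Hessian cannot be weakened to strict convexity (Remark \ref{sharp}).

The map $U_\infty$ is a half-form version of the restriction map of Guillemin and Sternberg \cite{GS}. Its description by contraction with the generators of the action is due to Hall and Kirwin \cite{HK}, who proved that it is bijective for high powers of the prequantum bundle and asymptotically unitary as $\hbar\to0$. Li \cite{Li} studied singular quotients in the same limit. Here $\hbar$ is fixed. The shift by $\rho$ is the one found by Paradan and Vergne \cite{PV} for indices of spin$^c$ Dirac operators. Our proof of surjectivity localizes near a level of the moment map, in the spirit of Tian and Zhang \cite{TZ}, but it uses the ray itself and H\"ormander's estimate.

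Two limitations should be noted. Since $X$ is compact, the results on cotangent bundles are not special cases of ours. Also, we define $\cH_\infty$ through the reductions, as proposed in \cite[Section 1]{MNPW}. We do not study the kernel of a limiting connection on all distributional sections, which in the toric case gives the same space \cite[Theorem 4.7]{KMN}.

\section{Preliminaries}

\subsection{Hamiltonian actions and half-forms}

On a symplectic manifold of dimension $2m$ we write $dv=(2\pi)^{-m}\omega^m/m!$. Let $(X,\omega,I)$ be a compact connected K\"ahler manifold of complex dimension $n$, with metric $\gamma=\omega(\cdot,I\cdot)$. Let $G$ act on $X$ on the right by holomorphic isometries. We identify $\fg$ with $\fg^*$ by an invariant inner product, extended to a hermitian product on $\fg_\C$ linear in the first variable. The moment map satisfies
\[
d\la\mu,\eta\ra=\omega(\cdot,\eta_X),\qquad\mu(pg)=\Ad_g^{-1}\mu(p),\qquad\omega(\eta_X,\eta'_X)=\la\mu,[\eta,\eta']\ra .
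\]
On sections of an equivariant bundle, $G$ acts by $(g\sigma)(p)=\sigma(pg)g^{-1}$. A vector has weight $\lambda$ if $\eta$ acts on it by $i\la\lambda,\eta\ra$. The actions on $X$ and on equivariant holomorphic line bundles extend holomorphically to $G_\C$ \cite{GS}, with $(i\eta)_X=I\eta_X$.

Let $K$ be the canonical bundle. We assume given equivariant holomorphic line bundles $A$ and $L$ with
\[
L^2\cong A\otimes K ,
\]
where $A$ is hermitian, its Chern connection $\nabla$ has curvature $-2i\omega$, and $\eta\in\fg$ acts on its sections by $\nabla_{\eta_X}+2i\la\mu,\eta\ra$. Thus $c_1(L)=[\omega/2\pi]-c_1(X)/2$, as in \cite{KMN}. We assume no positivity of $L$.

For an $(n,0)$-form $\Omega$, let $|\Omega|$ be the modulus of its value on a unitary basis. Then $|\Omega|^2$ is a universal multiple of $\Omega\wedge\bar\Omega/\omega^n$. The metric $h$ on $L$ is given by $|\sigma|^2=|\sigma^2|$.

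Let $J$ be another complex structure compatible with $\omega$. Taking the $(n,0)$-component with respect to $I$ identifies $K_J$ with $K$. So $L$ is also a square root of $A\otimes K_J$, and it inherits a $J$-holomorphic structure and a metric $h_J$. The quantum Hilbert space $\cH_J$ is the space of $J$-holomorphic sections, with norm $\int_Xh_J(\sigma,\sigma)\,dv$. All these spaces lie in $C^\infty(X,L)$. We regard $\sigma$ as the distributional section $\varphi\mapsto\int_Xh(\sigma,\varphi)\,dv$.

\subsection{The principal cross-section}

\subsubsection{The symplectic structure of $Y$}

Fix a maximal torus and a closed Weyl chamber $\ft_+$. We use the following facts from \cite{LMTW,Sj}. The set $\Delta=\mu(X)\cap\ft_+$ is a convex polytope, and the fibers of $\mu$ are connected. There is a unique open face $\tau$ of $\ft_+$ such that $\Delta\cap\tau$ is dense in $\Delta$. Let $\fz$ be the span of $\tau$ and $G_\tau$ its centralizer. Then $Y=\mu^{-1}(\tau)$ is a connected symplectic submanifold, and $YG\cong Y\times_{G_\tau}G$ is open and dense. The group $G_\tau$ acts on $Y$ through an effective action of a torus $T_Y$ of dimension $k=\dim\Delta$. Finally, the local moment cone at $p\in Y$ is the cone spanned by $\Delta$ at $\mu(p)$.

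Let $\check\Delta\subset\tau$ be the relative interior of $\Delta$. Suppose $\mu(p)\in\check\Delta$, and let $\fh\subset\ft_Y$ be the stabilizer algebra of $p$. By the last fact, the nonzero weights $\varpi_1,\dots,\varpi_q$ of $\fh$ on $T_pY$ span $\fh^*$, and
\begin{equation}\label{positive}
\textstyle\sum_jt_j\varpi_j=0\quad\text{for some }t_1,\dots,t_q>0 .
\end{equation}

Let $\fn\subset\fg_\C$ be the sum of the root spaces for the roots that are positive on $\tau$. Half the sum of these roots is $\rho\in\tau$. At $p\in Y$ there is an $\omega$-orthogonal splitting
\begin{equation}\label{split}
T_pX=T_pY\oplus(\fg_\tau^\perp)_X ,
\end{equation}
whose second summand is the symplectic tangent space of the coadjoint orbit $\cO_{\mu(p)}$. Hence, with $\Vol(x)=\int_{\cO_x}dv$ and normalized Haar measure,
\begin{equation}\label{weyl}
\int_{YG}F\,dv=\int_Y\Vol(\mu(p))\int_GF(pg)\,dg\,dv(p).
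\end{equation}

Write $T_Y=\R^k/2\pi\Z^k$, and use the dual affine coordinates $x$ on $\Delta$. Let $\check Y$ be the set where $T_Y$ acts locally freely, and put
\[
Z_x=\mu^{-1}(x),\qquad\check Z_x=Z_x\cap\check Y,\qquad X_x=\check Z_x/T_Y .
\]
If $\check Z_x\ne\emptyset$ then $x\in\check\Delta$. Let $\nu_x$ be the product of $dv$ on the orbifold $X_x$ with the invariant probability measure on the orbits. Then $dv=dx\,d\nu_x$ on $\check Y$.

\begin{lemma}\label{density}
For $x\in\check\Delta$, the set $\check Z_x$ is dense in $Z_x$. For $F\in C_c(Y)$, the function $x\mapsto\int_{\check Z_x}F\,d\nu_x$ is finite and continuous on $\check\Delta$.
\end{lemma}

\begin{proof}
Fix $x_0\in\check\Delta$. By a partition of unity we may work in the local normal form around an orbit in $Z_{x_0}$. There $\mu=x_0+y+\sum t_j\varpi_j$, where $y$ lies in the annihilator of $\fh$ and $t_j=|z_j|^2/2$. The measure $dv$ is Lebesgue measure in $(y,t)$ times a measure in the remaining variables. Points with all $t_j>0$ lie in $\check Y$, and by (\ref{positive}) they are dense in each fiber. The sets $\{z_j=0\}$ have real codimension two in $\check Z_x$.

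After integrating out the remaining variables, we are integrating a continuous compactly supported function on $\{t\ge0\}$ over the parallel affine subspaces $\{\mu=x\}$. By (\ref{positive}), no $t_j$ is constant on these subspaces. Dominated convergence applies.
\end{proof}

\subsubsection{The K\"ahler structure of $Y$}

For $p\in X$ let $\kappa:\fg_\C\to T_pX$ be the complex linear map $\zeta\mapsto\zeta_X(p)$. For $\eta\in\fg_\tau^\perp$ write $\eta=\eta_++\overline{\eta_+}$ with $\eta_+\in\fn$. The K\"ahler structure $I_\cO$ of the orbits is the one for which $\eta\mapsto\eta_+$ is complex linear.

\begin{lemma}\label{kahler}
For $p\in Y$, the map $\kappa$ is injective on $\fn$ and $T_pX=T_pY\oplus\kappa(\fn)$. The complex structure $I_Y$ of $T_pY\cong T_pX/\kappa(\fn)$ is integrable and compatible with $\omega|_Y$.
\end{lemma}

\begin{proof}
Suppose $v,v'\in T_pY$ and $Iv-v'=\kappa(\eta-iI_\cO\eta)$, that is,
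\[
I\big(v+(I_\cO\eta)_X\big)=v'+\eta_X .
\]
By (\ref{split}), $\omega(v,v')=|v+(I_\cO\eta)_X|^2+|\eta|^2_\cO$. Taking $v=0$ gives $\eta=0$, which proves the first assertion by counting dimensions. In general $v'=I_Yv$, and the identity gives positivity. Pairing two of the displayed equations by $\omega$ gives $\omega(v_1,v_2)=\omega(v_1',v_2')$. Finally, $I_Y$ is integrable because $Y$ is a transversal to the holomorphic foliation by the orbits of $\fn$.
\end{proof}

For an equivariant holomorphic line bundle $E$, we call a local section of $E|_Y$ holomorphic if it is the restriction of a local holomorphic section killed by $\fn$. For $A$ this is the holomorphic structure defined by $\nabla|_Y$, since $\mu\perp\fn$ on $Y$.

Fix a basis of $\fn$. Let $\theta$ be the corresponding determinant, viewed as a form on the second summand of (\ref{split}). Contraction with the basis gives a holomorphic isomorphism
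\[
(A\otimes K)|_Y\to A|_Y\otimes K_Y,\qquad S\mapsto S_Y ,
\]
which raises $G_\tau$-weights by $2\rho$. Define a positive function $w$ on $Y$ by
\[
|\theta|^2|S_Y|^2=w\,|S|^2 .
\]
Let $\Gamma$ be the Gram matrix, in the K\"ahler metric of $Y$, of the generators of $T_Y$.

The flows of the fields $I_Y\eta_Y$ carry $\check Z_x$ onto a neighborhood of itself. Hence we have the following \emph{uniqueness principle}: a holomorphic weight section on a connected open subset of $Y$ is zero if it vanishes on a nonempty open subset of $\check Z_x$.

\section{Half-form corrected K\"ahler quantization}

\subsection{Mabuchi rays}

Let $\psi$ be a smooth invariant function with positive definite Hessian on an invariant convex open set containing $\mu(X)$. Put $\xi=\nabla\psi(\mu)$ and $H=\operatorname{Hess}\psi(\mu)$. For $s\ge0$ define
\[
g_s(p)=\exp(-is\xi(p))\in G_\C,\qquad\Phi_s(p)=p\,g_s(p).
\]
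This is the imaginary time flow of $\psi\circ\mu$ considered in \cite{KMN2,LW1,BHKMN}. In the toric case, $\Phi_s^*I$ has symplectic potential $g+s\psi$.

Consider the hermitian operators $\sa=-i\ad\xi$ and $\bb=-i\ad\mu$ on $\fg_\C$. Invariance of $\psi$ gives $H\bb=\sa$, so $H$, $\sa$ and $\bb$ commute, and $\sa\mu=0$. Put
\[
Q_s=\int_0^se^{t\sa}H\,dt\ \ge0,\qquad M=\kappa^*\kappa,\qquad j_s=\det\big(1+\tfrac12Q_sM\big)\ge1,
\]
where $T_pX$ carries the hermitian product $\gamma-i\omega$. The formula for the derivative of $\exp$ shows that $d\Phi_s$ is the composition of
\begin{equation}\label{D}
D_sv=v-\kappa\big(iQ_s\,d\mu(v)\big)
\end{equation}
with the differential of the holomorphic action of $g_s(p)$.

\begin{proposition}\label{ray}
The map $\Phi_s$ is an equivariant diffeomorphism, $\det D_s=j_{2s}$, and $I_s=\Phi_s^*I=D_s^{-1}ID_s$ is compatible with $\omega$. The formulas
\begin{align}
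S_s(p)&=e^{-2s(\la\mu,\xi\ra-\psi(\mu))}\,D_s^*\big((g_s(p)S)(p)\big),\label{Ss}\\
\sigma_s(p)&=e^{-s(\la\mu,\xi\ra-\psi(\mu))}\,j_s^{1/2}\,(g_s(p)\sigma)(p)\label{sigmas}
\end{align}
define equivariant isomorphisms from $H^0(X,A\otimes K)$ onto the $I_s$-holomorphic sections of $A\otimes K_{I_s}$, and from $\cH_0=\cH_I$ onto $\cH_s=\cH_{I_s}$. Moreover,
\begin{equation}\label{norm}
h_{I_s}(\sigma_s,\sigma_s)=e^{-2s(\la\mu,\xi\ra-\psi(\mu))}\,j_{2s}^{1/2}\,|(g_s(p)\sigma)(p)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The moment map equations read $d\mu(v)=-\Im(\kappa^*v)$ and $M-\bar M=2\bb$. The first shows that the complex linear part of $D_s$ is $1+\frac12\kappa Q_s\kappa^*$, whose determinant is $j_s$. It also shows that $\det D_s$ is the determinant on $\fg$ of
\[
1+\Re(MQ_s)=1-\bb\bar Q_s+\tfrac12M(Q_s+\bar Q_s)=\big(1+\tfrac12MQ_{2s}\big)e^{-s\sa}.
\]
Here we used $\bb\bar Q_s=1-e^{-s\sa}$ and $Q_s+\bar Q_s=Q_{2s}e^{-s\sa}$. Since $\sa$ is traceless, $\det D_s=j_{2s}>0$. So $\Phi_s$ is a covering homotopic to the identity, and hence a diffeomorphism.

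Let $F$ be a local holomorphic frame of $A$, and let $\tilde F(p)=(g_s(p)F)(p)$. An element $\zeta\in\fg_\C$ acts on holomorphic sections by $\nabla_{\zeta_X}+2i\la\zeta,\mu\ra$. Take $\zeta=-iQ_sd\mu(v)$ and use $\sa\mu=0$. With $g=g_s(p)$ held fixed on the right, we get
\[
\nabla_v\tilde F=\nabla_{D_sv}(gF)+2s\la d\xi(v),\mu\ra\tilde F .
\]
Now $\la d\xi,\mu\ra=d(\la\mu,\xi\ra-\psi(\mu))$. Therefore the covariant derivative of $e^{-2s(\la\mu,\xi\ra-\psi(\mu))}\tilde F$ is $I_s$-linear. The existence of these frames shows that the curvature $-2i\omega$ has type $(1,1)$ for $I_s$. Positivity follows by continuity in $s$, since $\omega$ is nondegenerate.

Tensoring with $\Phi_s^*:K\to K_{I_s}$ gives (\ref{Ss}). If $S=\sigma^2$, then the $(n,0)$-component of $S_s$ with respect to $I$ is $\sigma_s^2$, and this gives (\ref{sigmas}). Finally, $|D_s^*S|^2=\det D_s\,|S|^2$ gives (\ref{norm}).
\end{proof}

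\subsection{The ray on the cross-section}

Let $H_Y$ be the Hessian of $\psi|_\Delta$. On $Y$ put
\[
D_s^Yv=v-sI_Y\big(H_Yd\mu(v)\big)_Y,\qquad I_s^Y=(D_s^Y)^{-1}I_YD_s^Y,
\]
so that $\det D_s^Y=\det(1+sH_Y\Gamma)$. For $\beta\in\fz$ let
\[
f_\beta(x)=\psi(\beta)-\psi(x)+\la x-\beta,\nabla\psi(x)\ra\ \ge0 .
\]
This function vanishes only at $\beta$, where its Hessian is that of $\psi$.

\begin{lemma}\label{abelian}
The structure $I_s^Y$ is K\"ahler. If $S_Y$ is a local holomorphic section of $A\otimes K_Y$ of weight $2\beta$, then
\[
S_{Y,s}=e^{-2sf_\beta(\mu)}(D_s^Y)^*S_Y
\]
is $I_s^Y$-holomorphic of weight $2\beta$. Both statements hold for any smooth convex $\psi$ on $\fz$.
\end{lemma}

\begin{proof}
Given $p\in Y$, subtract a linear function from $\psi$ so that $\xi(p)=0$. This changes neither $D_s^Y$ nor $f_\beta$. The imaginary time flow of the torus action on $Y$ is then defined near $p$. The local computations of Proposition \ref{ray}, which only use $H\ge0$, apply to it.
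\end{proof}

From now on $C$ and $c$ denote positive constants independent of $s$. For $p\in Y$, equivariance and $\sa=H\bb$ give $\xi(p)\in\tau$. By continuity, $\xi\in\bar\tau$ on $\mu^{-1}(\Delta)$.

\begin{lemma}\label{asymp}
On $\mu^{-1}(\Delta)$ we have $j_s\le C(1+s)^{\dim G}e^{2s\la\rho,\xi\ra}$. On compact subsets of $Y$, with respect to (\ref{split}) and with errors measured in $C^1$,
\begin{align}
I_s&=I_s^Y\oplus I_\cO+O(e^{-cs}),\label{a1}\\
e^{-2s\la\rho,\xi\ra}D_s^*S&=\theta\wedge(D_s^Y)^*S_Y+O(e^{-cs}),\label{a2}\\
e^{-2s\la\rho,\xi\ra}j_s&=w\det\big(1+\tfrac s2H_Y\Gamma\big)+O(e^{-cs}),\label{a3}
\end{align}
where $S$ is any smooth section of $(A\otimes K)|_Y$. In particular $I_s=O(s^C)$ there.
\end{lemma}

\begin{proof}
Since $M$ is bounded, $j_s\le\det(1+CQ_s)$. On the root space of $\alpha$ we have $Q_s\le Cs\max(1,e^{s\la\alpha,\xi\ra})$, and on the Cartan subalgebra $Q_s\le Cs$. This gives the first bound.

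Identify the source of $D_s$ with $T_pY\oplus\fn$ by (\ref{split}) and $\eta\mapsto\eta_+$. Identify its target with $T_pY\oplus\fn$ by Lemma \ref{kahler}. Since $d\mu(\eta_X)=[\mu,\eta]$ and $Q_s\bb=e^{s\sa}-1$, formula (\ref{D}) gives
\[
D_s\eta_X=\kappa(e^{s\sa}\eta)=\kappa(e^{s\sa}\eta_+)+O(e^{-cs}).
\]
For $v\in T_pY$ it gives $D_sv=D_s^Yv+\kappa(\zeta)$, with $\zeta\in\fn$ of size $O(s)$. Hence
\[
D_s=E_s\big(D_s^Y\oplus1+O(e^{-cs})\big),\qquad E_s=1\oplus e^{s\sa}|_\fn .
\]
In the target, $I$ preserves $\fn$ and induces $I_Y$ on the quotient. Therefore
\[
E_s^{-1}IE_s=I_Y\oplus i+O(e^{-cs}),\qquad e^{-2s\la\rho,\xi\ra}E_s^*S=\theta\wedge S_Y+O(e^{-cs}).
\]
The operator $D_s^Y$ is linear in $s$ with determinant at least $1$, so it and its inverse are $O(s^C)$ in $C^1$. This proves (\ref{a1}) and (\ref{a2}). For (\ref{a3}), wedge (\ref{a2}) with its conjugate and replace $s$ by $s/2$.
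\end{proof}

\subsection{Highest weight vectors}

\begin{lemma}\label{interior}
Let $E$ be an equivariant holomorphic line bundle, and let $S\in H^0(X,E)$ be a nonzero highest weight vector of weight $\Lambda$. Then $\Lambda\in\bar\tau$, and $S$ vanishes on no nonempty open subset of $Y$. If $E=A\otimes K$, then $\beta=\Lambda/2+\rho$ lies in $\check\Delta$.
\end{lemma}

\begin{proof}
The section $S$ is killed by $\fn$, so the claim on vanishing follows from Lemma \ref{kahler}. Take $p\in Y$ with $S(p)\neq0$. Evaluation at $p$ is a nonzero $[G_\tau,G_\tau]$-invariant functional on the irreducible $G_\tau$-module generated by $S$. So $[G_\tau,G_\tau]$ fixes $S$, and $\Lambda\in\bar\tau$.

Let $E=A\otimes K$. Then $\beta\in\tau$ and $S_Y$ has weight $2\beta$. Suppose $\beta\notin\check\Delta$. Choose $\eta\in\fz$ such that $\la x-\beta,\eta\ra$ is nonnegative on $\Delta$ and positive on $\check\Delta$. Choose a polytope $P\subset\tau$ whose interior in $\fz$ contains $\beta$ and a point of $\check\Delta$. Apply Lemma \ref{abelian} to an auxiliary smooth convex function $\psi\ge0$ that vanishes exactly on $P$. Its $f_\beta$ vanishes on $P$ and is positive elsewhere.

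Let $W_s=-I_s^Y\eta_Y$ and
\[
\varrho_s=|S_{Y,s}|^2dv=e^{-4sf_\beta(\mu)}\det(1+sH_Y\Gamma)\,|S_Y|^2dv .
\]
As $S_{Y,s}$ is holomorphic of weight $2\beta$, its covariant Lie derivative along $W_s$ is $2\la\beta-\mu,\eta\ra S_{Y,s}$. Thus $\mathcal L_{W_s}\varrho_s=4\la\beta-\mu,\eta\ra\varrho_s$. Take $0\le\chi\in C_c^\infty(\tau)$ equal to $1$ near $P$. By Stokes' theorem,
\[
4\int_Y\chi(\mu)\la\mu-\beta,\eta\ra\,\varrho_s=\int_YW_s(\chi(\mu))\,\varrho_s .
\]
The right side is $O(s^Ce^{-cs})$. The left side is at least the contribution of the interior of $\mu^{-1}(P)$, which is positive and independent of $s$. This is a contradiction.
\end{proof}

Applying the lemma to the square of a highest weight vector, we see that every highest weight $\lambda$ of $\cH_0$ satisfies $\lambda\in\bar\tau$ and $\lambda+\rho\in\check\Delta$.

\begin{definition}
The isomorphism $U_s:\cH_0\to\cH_s$ is given on the isotypic component of type $\lambda$ by $U_s\sigma=e^{-s\psi(\lambda+\rho)}\sigma_s$.
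\end{definition}

This is the generalized coherent state transform of \cite{KMN2,BHKMN} in the present setting.

\section{Half-form corrected quantization in the singular mixed polarization}

\subsection{Quantization in the limit polarization}

Let $\cP_\infty$ be the invariant distribution on $\check YG$ given along $\check Y$ by
\[
\cP_\infty=\big((\ft_Y)_Y\otimes\C\big)\oplus\big(T^{0,1}Y\cap\ker d\mu\big)\oplus T^{0,1}\cO .
\]
Its real directions are the Hamiltonian vector fields of the invariant functions of $\mu$. On the coisotropic reduction $\cO_x\times X_x$ it induces the product K\"ahler polarization. It is therefore a Fourier polarization in the sense of \cite{BHKMN,MNPW}.

\begin{proposition}\label{pol}
The polarizations $T^{0,1}_{I_s}X$ converge to $\cP_\infty$, locally uniformly on $\check YG$.
\end{proposition}

\begin{proof}
The map $D_s^Y$ is the identity on $\ker d\mu$, and it sends $I_Y\eta_Y$ to $I_Y((1+sH_Y\Gamma)\eta)_Y$. So the $(0,1)$-space of $I_s^Y$ is spanned by $T^{0,1}Y\cap\ker d\mu$ and the vectors
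\[
\eta_Y+iI_Y\big((1+sH_Y\Gamma)^{-1}\eta\big)_Y ,
\]
which tend to $\eta_Y$. Now use (\ref{a1}).
\end{proof}

Let $\lambda\in\bar\tau$ be a weight, and put $\beta=\lambda+\rho$. Let $V_\lambda$ be the irreducible representation with unit highest weight vector $v_\lambda$. By the Borel--Weil theorem, the half-form quantization $\cH(\cO_\beta)$ is $V_\lambda$ with the norm
\[
\|v\|^2=\Vol(\beta)\,|\theta|\int_G|\la gv,v_\lambda\ra|^2dg .
\]

Next consider sections $u$ of $L$ over $\check Z_\beta$, of $G_\tau$-weight $\lambda$, which are locally restrictions of holomorphic sections of $L|_Y$ of weight $\lambda$. Contracting $(u^2)_Y$ with the generators of $T_Y$ gives a holomorphic top degree form $u^2_{\rm red}$ on $X_\beta$, with values in the reduction of $A$. So these $u$ are the half-form corrected holomorphic sections on $X_\beta$, as in \cite{HK}. Let $\cH(X_\beta)$ consist of those for which
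\[
\|u\|^2=\int_{X_\beta}|u^2_{\rm red}|\,dv=\int_{\check Z_\beta}|(u^2)_Y|\sqrt{\det\Gamma}\,d\nu_\beta
\]
is finite. If $\check Z_\beta$ is empty, this space is zero.

\begin{definition}
The half-form corrected quantization in the polarization $\cP_\infty$ is the orthogonal sum
\[
\cH_\infty=\bigoplus_{\lambda\in\bar\tau}\cH(\cO_{\lambda+\rho})\otimes\cH(X_{\lambda+\rho}).
\]
\end{definition}

These norms do not involve $\psi$, and the tensor product norm does not depend on the basis of $\fn$. We identify $v\otimes u$ with the section $pg\mapsto\la gv,v_\lambda\ra u(p)g$ of $L$ over $\check Z_\beta G$. Define a finite measure $m_\beta$ on this set by
\[
\int F\,dm_\beta=\Vol(\beta)\int_G\int_{\check Z_\beta}F(pg)\sqrt{w\det\Gamma}\,d\nu_\beta(p)\,dg .
\]
By the definition of $w$, the norm of each summand of $\cH_\infty$ is the norm of $L^2(m_\beta)$.

For $\sigma\in\cH_0$ of type $\lambda$, let $\Pi$ be the projection onto the highest weight vectors of that type, and set
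\[
(U_\infty\sigma)(pg)=(\Pi g\sigma)(p)\,g,\qquad\delta^\sigma(\varphi)=2^{-k/2}\int h(U_\infty\sigma,\varphi)\,dm_\beta .
\]
We extend both definitions linearly to $\cH_0$. On multiplicity spaces, $U_\infty$ is the restriction of highest weight vectors to $\check Z_\beta$. By Lemma \ref{density} it takes values in $\cH_\infty$. By Lemmas \ref{density} and \ref{interior} and the uniqueness principle, it is injective.

\subsection{Degeneration to the mixed polarization}

\begin{theorem}\label{main}
For every $\sigma\in\cH_0$,
\[
\lim_{s\to\infty}\|U_s\sigma\|_s^2=\pi^{k/2}\|U_\infty\sigma\|^2,\qquad\lim_{s\to\infty}U_s\sigma=(2\pi)^{k/2}\delta^\sigma,
\]
the second limit being taken in the sense of distributions. In particular, if $\|U_\infty\sigma\|=1$, then
\[
\lim_{s\to\infty}\frac{U_s\sigma}{\|U_s\sigma\|_s}=2^{k/2}\pi^{k/4}\,\delta^\sigma .
\]
\end{theorem}

\begin{proof}
Different isotypic components are orthogonal for every $s$, so let $\sigma$ have type $\lambda$ and put $\beta=\lambda+\rho$. For $p\in\mu^{-1}(\Delta)$ and $g\in G$, put
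\[
r_s(p,g)=e^{-s\la\lambda,\xi\ra}\,(g_s(p)g\sigma)(p).
\]
The element $g_s(p)$ acts on a vector of weight $\lambda'$ by $e^{s\la\lambda',\xi\ra}$. Since $\xi$ is dominant, $r_s$ is bounded. Since $\lambda\in\bar\tau$, the space $V_\lambda$ is generated from $v_\lambda$ by $\bar\fn$. So every other weight of $V_\lambda$ has $\la\lambda',\xi\ra<\la\lambda,\xi\ra$ when $\xi\in\tau$. Thus, on compact subsets of $Y$,
\begin{equation}\label{rs}
r_s(p,g)=(\Pi g\sigma)(p)+O(e^{-cs}).
\end{equation}
By equivariance, (\ref{sigmas}) and (\ref{norm}),
\begin{align*}
(U_s\sigma)(pg)&=e^{-sf_\beta(\mu)}\big(e^{-2s\la\rho,\xi\ra}j_s\big)^{1/2}\,r_s(p,g)\,g,\\
h_{I_s}(U_s\sigma,U_s\sigma)(pg)&=e^{-2sf_\beta(\mu)}\big(e^{-4s\la\rho,\xi\ra}j_{2s}\big)^{1/2}\,|r_s(p,g)|^2 .
\end{align*}
By the first bound in Lemma \ref{asymp}, both expressions are exponentially small outside any invariant neighborhood of $Z_\beta G$. Since $\beta\in\check\Delta$, we may therefore insert a cutoff $\chi(\mu(p))$, with $\chi\in C_c(\check\Delta)$ equal to $1$ near $\beta$, and use (\ref{weyl}).

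By (\ref{a3}), uniformly on the support of the cutoff,
\[
s^{-k/2}\big(e^{-2s\la\rho,\xi\ra}j_s\big)^{1/2}\longrightarrow2^{-k/2}\sqrt{w\det H_Y\det\Gamma}.
\]
The same formula with $2s$ in place of $s$ gives the limit $\sqrt{w\det H_Y\det\Gamma}$ for the factor in the norm. For $b>0$, Laplace's method gives
\[
s^{k/2}e^{-bsf_\beta(x)}\sqrt{\det H_Y(x)}\,\chi(x)\,dx\longrightarrow(2\pi/b)^{k/2}\,\delta(x-\beta)
\]
against continuous functions. The integrals over $\check Z_x$ are continuous in $x$ by Lemma \ref{density}, whether or not $\beta$ is a regular value. Using (\ref{rs}), the case $b=2$ gives
\[
\|U_s\sigma\|_s^2\longrightarrow\pi^{k/2}\int|U_\infty\sigma|^2dm_\beta ,
\]
and the case $b=1$ gives
\[
\int_Xh(U_s\sigma,\varphi)\,dv\longrightarrow(2\pi)^{k/2}\,2^{-k/2}\int h(U_\infty\sigma,\varphi)\,dm_\beta .\qedhere
\]
\end{proof}

\begin{remark}
Let $X$ be toric, with symplectic potential $g$. Then $Y=X$, $k=n$, $\rho=0$, $w=1$ and $\Gamma=(\operatorname{Hess}g)^{-1}$, and the reductions are points. In the notation of \cite{KMN}, the $(n,0)$-component of $dX=dx^1\wedge\dots\wedge dx^n$ is $2^{-n}\det\Gamma\,dZ$. So for the normalized monomial of weight $m$, the state $\delta^\sigma$ is $\delta^m\otimes\sqrt{dX}$. We recover Lemma 4.12 and Theorem 4.15 of \cite{KMN}, except that the half-form is recorded here by its $(n,0)$-component and there by its modulus.
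\end{remark}

\begin{remark}
Singular levels occur in the simplest examples. Let the circle act diagonally on $\C\mathbb P^1\times\C\mathbb P^1$, each factor having moment polytope $[-\frac12,a-\frac12]$ with $a$ a positive integer. The critical value $a-1$ carries the largest weight space, of dimension $a$.
\end{remark}

\section{Quantization commutes with reduction}

\subsection{Extension from the cross-section}

We now show that every state in $\cH_\infty$ is a limit of holomorphic sections. Call $Y'=\mu^{-1}(\Omega)$ a \emph{tube} if $\Omega\subset\check\Delta$ is open and connected. Tubes are connected, and those containing $Z_\beta$ form a basis of its neighborhoods in $Y$. The following local statement is proved in the appendix.

\begin{lemma}\label{removable}
Every nonzero $u\in\cH(X_{\lambda+\rho})$ extends to a holomorphic section of $L|_Y$, of weight $\lambda$, on a tube containing $Z_{\lambda+\rho}$.
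\end{lemma}

The global step concerns $A\otimes K$, where H\"ormander's estimate is available in the following form \cite[Chapter VIII]{Dem}. On a compact K\"ahler manifold on which $A$ has curvature $-2i\omega$, the $L^2$-distance from an $A$-valued $(n,0)$-form $\Theta$ to the holomorphic ones is at most $C_n\|\bar\partial\Theta\|$. The constant depends only on $n$, so it is uniform along the ray.

\begin{proposition}\label{extend}
Let $\Lambda\in\bar\tau$ be a weight, let $\beta=\Lambda/2+\rho$, and let $Y'$ be a tube with $\beta\in\mu(Y')$. Every holomorphic section $S$ of $(A\otimes K)|_{Y'}$ of weight $\Lambda$ is the restriction of a highest weight vector of weight $\Lambda$ in $H^0(X,A\otimes K)$.
\end{proposition}

\begin{proof}
Let $\phi(g)=\la gv_\Lambda,v_\Lambda\ra$. Define $A$-valued $n$-forms on $Y'G$ by
\begin{align*}
\Theta_s[S](pg)&=\phi(g)\,e^{-2sf_\beta(\mu)-2s\la\rho,\xi\ra}\,\big(D_s^*S(p)\big)g,\\
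\Theta_s^\circ(pg)&=\phi(g)\,\big(\theta\wedge S_{Y,s}\big)(p)\,g .
\end{align*}
They are well defined because $D_s^*S$ and $\theta\wedge S_{Y,s}$ have $G_\tau$-weight $\Lambda$. The first has type $(n,0)$ for $I_s$ and is a highest weight vector of weight $\Lambda$. By (\ref{a2}), the two differ by $O(e^{-cs})$ in $C^1$ on compact sets.

We claim that $d^\nabla\Theta_s^\circ=0$. Pull back to $Y'\times G$ and let $\vartheta=dg\,g^{-1}$. The connection becomes $\nabla|_Y-2i\la\mu,\vartheta\ra$, and the form becomes $\phi\,\theta(\vartheta)\wedge\tilde S$. Here $\theta(\vartheta)$ is the wedge product of the components of $\vartheta$ along $\fn$, and $\tilde S$ is obtained by evaluating $S_{Y,s}$ on the vectors $v+(\vartheta^\fz)_Y$. Write $\equiv$ for equality after multiplication by $\theta(\vartheta)$. The equation $\fn v_\Lambda=0$ and the Maurer--Cartan equation $d\vartheta=\frac12[\vartheta,\vartheta]$ give
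\[
d\phi\equiv i\la\Lambda,\vartheta\ra\phi,\qquad d\theta(\vartheta)=2i\la\rho,\vartheta\ra\wedge\theta(\vartheta),\qquad d\vartheta^\fz\equiv0 .
\]
By the last relation we may compute $d^\nabla\tilde S$ as if $\vartheta^\fz=dt$, with $t\in\fz$. Then $\tilde S$ is $e^{-2i\la\beta,t\ra}$ times the pullback of $S_{Y,s}$ under $(p,t)\mapsto pe^t$, and $S_{Y,s}$ is $d^\nabla$-closed by Lemma \ref{abelian}. Hence $d^\nabla\tilde S\equiv-2i\la\beta,\vartheta\ra\wedge\tilde S$. Since $\Lambda+2\rho-2\beta=0$, the claim follows.

Let $\chi$ be an invariant cutoff supported in $Y'G$ and equal to $1$ near $Z_\beta G$. On the support of $d\chi$ we have $f_\beta\ge c$, so $d^\nabla(\chi\Theta_s[S])=O(e^{-cs})$. On $(n,0)$-forms, $d^\nabla=\bar\partial$. On the support of $\chi$, the metric of $I_s$ is within a factor $O(s^C)$ of $\gamma$, by Lemma \ref{asymp}. By H\"ormander's estimate, the orthogonal projection $T_s$ of $\chi\Theta_s[S]$ onto the $I_s$-holomorphic forms satisfies
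\[
\|T_s-\chi\Theta_s[S]\|_s=O(e^{-cs}).
\]

The projection is equivariant. By Proposition \ref{ray}, $T_s$ is therefore $e^{-2s\psi(\beta)}$ times the transform (\ref{Ss}) of a highest weight vector $R^s\in H^0(X,A\otimes K)$ of weight $\Lambda$. As in (\ref{rs}), on the support of $\chi$ we have
\[
T_s=\Theta_s[R^s|_{Y'}]+O(e^{-cs})\|R^s\| .
\]
So, for a constant $c_0>0$ which we now fix,
\[
\int_{\{\chi=1\}}\big|\Theta_s[R^s|_{Y'}-S]\big|^2dv\le Ce^{-2c_0s}(1+\|R^s\|)^2 .
\]
By (\ref{a3}), for large $s$ the integrand is at least $c|\phi|^2e^{-4sf_\beta(\mu)}|R^s-S|^2$. Let $Y''\subset Y'$ be a neighborhood of $Z_\beta$ on which $\chi=1$ and $4f_\beta(\mu)<c_0$. Then
\[
\|R^s-S\|^2_{L^2(Y'')}\le Ce^{-c_0s}(1+\|R^s\|)^2 .
\]
By Lemma \ref{interior}, the norm of $L^2(Y'')$ is a norm on the finite-dimensional space of highest weight vectors of weight $\Lambda$. So $R^s$ is bounded and converges. Its limit equals $S$ on $Y''$, and hence on $Y'$.
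\end{proof}

The proof did not use $L$. The proposition therefore also holds for $A^l\otimes K$, $l\geq1$, with $\beta=(\Lambda+2\rho)/2l$.

\subsection{Unitarity}

\begin{theorem}\label{unitary}
The map $U_\infty:\cH_0\to\cH_\infty$ is an isomorphism. In particular, $V_\lambda$ has multiplicity $\dim\cH(X_{\lambda+\rho})$ in $\cH_0$ if $\lambda\in\bar\tau$, and does not occur otherwise. The isomorphisms
\[
\pi^{k/4}\,U_\infty U_s^{-1}:\cH_s\longrightarrow\cH_\infty
\]
are asymptotically unitary: all their singular values tend to $1$ as $s\to\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, only surjectivity remains. Let $0\ne u\in\cH(X_\beta)$, with $\beta=\lambda+\rho$, and extend it to a tube $Y'$ by Lemma \ref{removable}. By Proposition \ref{extend}, $u^2$ is the restriction of a highest weight vector $S\in H^0(X,L^2)$. We must show that $S$ has a global square root.

Since $A$ is ample, for some $a\ge0$ there is a nonzero highest weight vector $F_0\in H^0(X,L\otimes A^a)$. Its weight $\lambda_0$ lies in $\bar\tau$. Since $\beta$ is a rational point of $\Delta$, Mumford's description of the moment polytope (\cite[Appendix]{Ness}; see also \cite{Sj}) provides $b\geq1$ and a nonzero highest weight vector $F_1\in H^0(X,A^b)$ of weight $2b\beta$.

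For $e\ge1$, the product $uF_0F_1^e$ is a nonzero holomorphic section of $A^l\otimes K$ over $Y'$, where $l=1+a+eb$. Its weight is $\Lambda_e=\lambda+\lambda_0+2eb\beta\in\bar\tau$, and the points $\beta_e=(\Lambda_e+2\rho)/2l$ tend to $\beta$. They lie in the affine hull of $\Delta$, because an element $\eta\in\fz$ acting trivially on $Y$ acts on $A^l\otimes K_Y$ by $2il\la\mu,\eta\ra$. So $\beta_e\in\mu(Y')$ for large $e$, and $uF_0F_1^e$ is the restriction of a highest weight vector $S'$.

The meromorphic section $\sigma=S'/(F_0F_1^e)$ of $L$ is a highest weight vector of weight $\lambda$, and it equals $u$ on $Y'$. By Lemma \ref{kahler}, $\sigma^2=S$ on an open subset of $X$, hence everywhere. So $\sigma$ has no poles. It is the required element of $\cH_0$.
\end{proof}

\begin{remark}\label{sharp}
Strict convexity of $\psi$ is not enough. Let $X=\C\mathbb P^1$ with $\Delta=[-\frac12,\frac32]$, and let $\psi=x^4$. Proposition \ref{ray} still applies. For the weight $1$, the ratio $\|U_s\sigma\|_s^2/\|U_\infty\sigma\|^2$ tends to $\sqrt\pi$. For the weight $0$ we have $f_0=3x^4$, and the ratio tends to
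\[
\int_\R e^{-6sx^4}\sqrt{12s}\,|x|\,dx=\sqrt{\pi/2}.
\]
So no overall constant makes $U_\infty U_s^{-1}$ asymptotically unitary.
\end{remark}

\section{Appendix: Square-integrable sections at singular levels}

\begin{proof}[Proof of Lemma \ref{removable}]
Put $\beta=\lambda+\rho$. Since $u\neq0$, we have $\beta\in\check\Delta$. By Lemma \ref{density} and the uniqueness principle, local extensions of weight $\lambda$ agree near $Z_\beta$. So it suffices to extend $u$ near each $p\in Z_\beta$. Let $\ft_Y$ act on $A|_Y$ by $\nabla_{\eta_Y}+2i\la\mu-\beta,\eta\ra$, so that $(u^2)_Y$ is invariant. Write $W_\eta=-I_Y\eta_Y$.

\medskip\noindent\emph{Coordinates.}
Let $\fh$ be the stabilizer algebra of $p$, and let $\fh'$ be a complement. Linearize $\fh$ on an invariant complex slice orthogonal at $p$ to $\fh'_\C\cdot p$, and flow out by $\fh'_\C$. This gives holomorphic coordinates $(\zeta,y,z)$ centered at $p$, with $(y,z)$ orthonormal at $p$. In them $\fh'$ translates $\Im\zeta$, while $\fh$ fixes $\zeta,y$ and rotates $z_1,\dots,z_q$ with weights $\varpi_1,\dots,\varpi_q$.

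Let $F$ be an invariant holomorphic frame of $A$, and put $\phi=-\frac12\log|F|$. Then
\[
W_\eta\phi=\la\mu-\beta,\eta\ra,\qquad W_\eta^2\phi=|\eta_Y|^2 .
\]
Multiplying $F$ by the exponential of an invariant polynomial in $(y,z)$, we remove the pluriharmonic terms of order at most two in those variables. Then $\phi$ is comparable to $|\Re\zeta|^2+|y|^2+|z|^2$ on a small polydisc.

Call a point \emph{balanced} if the $\varpi_j$ with $z_j\neq0$ satisfy a linear relation with all coefficients positive; this includes $z=0$. Let $o$ be a balanced point close to $p$. The set of $\eta$ for which the time-one flow of $W_\eta$ keeps $o$ in the polydisc is convex, and bounded modulo the stabilizer of $o$. On this set $\phi$ is convex, strictly so modulo the stabilizer, and it is larger on the boundary than at $o$. So there is a unique minimum point $r(o)$ on the orbit. It lies in $Z_\beta$, and $|r(o)|\le C|o|$.

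By (\ref{positive}), all points with $z_1\cdots z_q\ne0$ are balanced, and $r$ maps them into $\check Z_\beta$. Transporting $u$ along the flows extends it holomorphically to these points in a smaller polydisc. In a frame whose square is $F\,d\zeta\wedge dy\wedge dz$, the extension is a Laurent series
\[
f=\sum_{m\in\Z^q}f_m(y)z^m .
\]
By invariance, $f_m\not\equiv0$ only if the vector $m+\frac12=(m_j+\frac12)_j$ lies in
\[
V=\Big\{t\in\R^q:\sum t_j\varpi_j=0\Big\}.
\]
The section $u$ extends near $p$ exactly when no negative exponent occurs.

\medskip\noindent\emph{Reduction to a ray.}
Suppose there are points near which $u$ does not extend, and choose such a point $p$ with $\dim\fh$ minimal. Take $m$ with $f_m\not\equiv0$ and some $m_j<0$. The cone $V_+=V\cap\R^q_{\ge0}$ spans $V$ and does not contain $m+\frac12$. So $m+\frac12$ violates the inequality of some facet of $V_+$. Let $J$ be the set of $j$ such that $t_j$ vanishes on this facet. On $V$, these $t_j$ are positive multiples of one another. Hence $m_j\le-1$ for all $j\in J$.

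Let $o$ be a point near $p$ with $z_j=0$ exactly for $j\in J$. It is balanced. The function $f$ is unbounded near $r(o)$, since a nonzero coefficient of its expansion in $(z_j)_{j\in J}$ cannot vanish on an open set. So $u$ does not extend near $r(o)$. The stabilizer algebra of $r(o)$ is $\bigcap_{j\notin J}\ker\varpi_j$. By minimality, $J=\{1,\dots,q\}$.

Thus the facet is $\{0\}$, and $V=\R\ell$ for a primitive vector $\ell$ of positive integers. In particular $\dim\fh=q-1$, and $f=z^m\tilde f(y,z^\ell)$, where the constant Laurent coefficient of $\tilde f$ in its last variable is $f_m$.

\medskip\noindent\emph{Divergence of the norm.}
For $\eta\in\fh$, the function $\la\mu-\beta,\eta\ra$ vanishes to second order along $\{z=0\}$. So it equals $\frac12\sum\la\varpi_j,\eta\ra|z_j|^2+o(|z|^2)$ near $p$. Consequently, on $Z_\beta$ all the $|z_j|$ are comparable to
\[
\epsilon=|z^\ell|^{1/(\ell_1+\dots+\ell_q)} .
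\]
Consider the map $(\Im\zeta,\,y,\,\arg z_1,\dots,\arg z_q,\,\log\epsilon)$ on $\check Z_\beta$ near $p$. Its source and target have the same dimension, and its Jacobian is $O(\epsilon^{-q-1})$. Since $r$ preserves these functions, the map takes all values with $\Im\zeta$, $y$ and $\epsilon$ small.

The measure $\sqrt{\det\Gamma}\,d\nu_\beta$ is a constant multiple of the Riemannian volume of $\check Z_\beta$. Changing variables and applying Parseval's identity in the angles, we obtain, for small $\epsilon_0$,
\[
\|u\|^2\ge c\int_{|y|<\epsilon_0}|f_m(y)|^2\,dy\,d\bar y\ \int_0^{\epsilon_0}\epsilon^{\,2\sum m_j+q+1}\,\frac{d\epsilon}{\epsilon}.
\]
All $m_j\le-1$, so the exponent is at most $1-q\le0$ and the integral diverges. This contradicts $u\in\cH(X_\beta)$.
\end{proof}

\begin{thebibliography}{BHKMN}\small
\bibitem[BFHMN]{BFHMN} T.~Baier, A.~C.~Ferreira, J.~Hilgert, J.~M.~Mour\~ao, J.~P.~Nunes, \emph{Fibering polarizations and Mabuchi rays on symmetric spaces of compact type}, arXiv:2404.19697.
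\bibitem[BFMN]{BFMN} T.~Baier, C.~Florentino, J.~M.~Mour\~ao, J.~P.~Nunes, \emph{Toric K\"ahler metrics seen from infinity, quantization and compact tropical amoebas}, J. Differential Geom. 89 (2011).
\bibitem[BHKMN]{BHKMN} T.~Baier, J.~Hilgert, O.~Kaya, J.~M.~Mour\~ao, J.~P.~Nunes, \emph{Quantization in fibering polarizations, Mabuchi rays and geometric Peter--Weyl theorem}, arXiv:2301.10853.
\bibitem[D]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem[GMN]{GMN} A.~Gouveia, J.~M.~Mour\~ao, J.~P.~Nunes, \emph{Mabuchi rays, test configurations and quantization for toric manifolds}, arXiv:2407.05860.
\bibitem[GS]{GS} V.~Guillemin, S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. 67 (1982).
\bibitem[HK]{HK} B.~C.~Hall, W.~D.~Kirwin, \emph{Unitarity in ``quantization commutes with reduction''}, Comm. Math. Phys. 275 (2007).
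\bibitem[KMN1]{KMN} W.~D.~Kirwin, J.~M.~Mour\~ao, J.~P.~Nunes, \emph{Degeneration of K\"ahler structures and half-form quantization of toric varieties}, J. Symplectic Geom. 11 (2013); arXiv:1011.3363.
\bibitem[KMN2]{KMN2} W.~D.~Kirwin, J.~M.~Mour\~ao, J.~P.~Nunes, \emph{Complex symplectomorphisms and pseudo-K\"ahler islands in the quantization of toric manifolds}, arXiv:1411.2793.
\bibitem[LMTW]{LMTW} E.~Lerman, E.~Meinrenken, S.~Tolman, C.~Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology 37 (1998).
\bibitem[LW1]{LW1} N.~C.~Leung, D.~Wang, \emph{Geodesic rays in the space of K\"ahler metrics with $T$-symmetry}, arXiv:2211.05324.
\bibitem[LW2]{LW2} N.~C.~Leung, D.~Wang, \emph{Limit of geometric quantizations on K\"ahler manifolds with $T$-symmetry}, arXiv:2307.07759.
\bibitem[L]{Li} H.~Li, \emph{Singular unitarity in ``quantization commutes with reduction''}, arXiv:0706.1471.
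\bibitem[MNPW]{MNPW} J.~M.~Mour\~ao, J.~P.~Nunes, A.~Pereira, D.~Wang, \emph{A new look at unitarity in quantization commutes with reduction for toric manifolds}, arXiv:2412.17157.
\bibitem[N]{Ness} L.~Ness, \emph{A stratification of the null cone via the moment map}, with an appendix by D.~Mumford, Amer. J. Math. 106 (1984).
\bibitem[PV]{PV} P.-E.~Paradan, M.~Vergne, \emph{Equivariant Dirac operators and differentiable geometric invariant theory}, Acta Math. 218 (2017).
\bibitem[S]{Sj} R.~Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998).
\bibitem[TZ]{TZ} Y.~Tian, W.~Zhang, \emph{An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math. 132 (1998).
\bibitem[W]{W} D.~Wang, \emph{Quantum spaces associated to mixed polarizations and their limiting behavior on toric varieties}, arXiv:2410.17130.
\bibitem[WY]{WY} D.~Wang, Y.~Yau, \emph{Limits of quantization from mixed to real polarizations on toric varieties}, arXiv:2608.23436.
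\end{thebibliography}
\end{document}
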